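\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theoremletra}{Theorem}
\renewcommand{\thetheoremletra}{\Alph{theoremletra}}
\newtheorem{corletra}[theoremletra]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}\newcommand{\HS}{\mathbb H}
\newcommand{\sys}{\mathrm{sys}}\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Kiss}{\mathrm{Kiss}}\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Aut}{\mathrm{Aut}}\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The largest systole of regular coverings of hyperbolic orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every $n\geq2$, the maximal growth of the systole among all regular coverings of a classical hyperbolic $n$-orbifold: the modular orbifold if $n=2$, and the quotient of $\HS^n$ by $\mathrm O^+(n,1;\Z)$ if $n\geq3$. Every such covering, congruence or not, satisfies $\sys(M)\leq\big(\frac{8}{n(n+1)}+o(1)\big)\log\vol(M)$, and principal congruence coverings attain this constant. For compact orbifolds defined by diagonal quadratic forms we find the constant up to a factor $1+O(1/n)$, and we show that their regular coverings have $O(\vol(M)^{1+4/n})$ systoles.
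\end{abstract}
\maketitle

\section{Introduction}

Let $M=\Lambda\backslash\HS^n$ be a hyperbolic manifold of finite volume. We write $\sys(M)$ for the length of its shortest closed geodesics, and $\Kiss(M)$ for their number. When $M$ is closed it contains an embedded ball of radius $\sys(M)/2$, so
\begin{equation}\label{ball}
\sys(M)\leq\tfrac{2}{n-1}\log\vol(M)+O(1).
\end{equation}
Fortier Bourque and Petri \cite{FBP22} proved that closed manifolds also satisfy
\begin{equation}\label{fbp}
\Kiss(M)\leq A_n\vol(M)\,\frac{e^{(n-1)\sys(M)/2}}{\sys(M)},
\end{equation}
which together with \eqref{ball} gives a bound almost quadratic in the volume.

The classical examples with large systole are principal congruence coverings of arithmetic orbifolds. For orbifolds of the first type they give
\begin{equation}\label{cong}
\sys(M_i)\geq\frac{8}{n(n+1)}\log\vol(M_i)-O(1).
\end{equation}
This is due to Buser and Sarnak \cite{BS94} for $n=2$, where the constant is $4/3$, to Katz, Schaps and Vishne \cite{KSV07} for $n\leq3$, and to Murillo \cite{Mur19} in general. The constant is known to be exact for congruence constructions of this kind (see \cite{Mak13} and the appendix of \cite{Mur19}). Schmutz proved that the principal congruence coverings of the modular orbifold maximize the systole in their own moduli spaces \cite{Sch94}, and conjectured that $4/3$ is optimal for closed surfaces \cite{Sch98}.

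D\'oria, Freire and Murillo \cite{DFM} constructed regular congruence coverings with at least $\vol^{1+\frac1{3n(n+1)}-\eps}$ systoles. They asked whether the exponent can be bounded away from $1$ uniformly in $n$, and observed that this would require a large improvement of \eqref{cong}. The obvious place to look for one is among noncongruence coverings. Arithmetic lattices of the first type virtually surject onto nonabelian free groups \cite{Lub96}, so they have a huge supply of finite quotients to which no arithmetic argument applies.

For a lattice $\Gamma$, put
\[
c(\Gamma)=\limsup_{[\Gamma:\Lambda]\to\infty}\frac{\sys(\Lambda\backslash\HS^n)}{\log\vol(\Lambda\backslash\HS^n)},
\]
where $\Lambda$ runs over \emph{all} torsion-free normal subgroups of finite index.

\begin{question}\label{q1}
Can a regular covering do better than the congruence coverings? That is, what is $c(\Gamma)$?
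\end{question}

Let $\Gamma_2=\PSL(2,\Z)$. For $n\geq3$, let $\Gamma_n=\mathrm O^+(n,1;\Z)$ be the group of integral automorphisms of $-x_0^2+x_1^2+\dots+x_n^2$ which preserve $\HS^n$. Our main result answers Question~\ref{q1} for these groups.

\begin{theoremletra}\label{A}
For every $n\geq2$,
\[
c(\Gamma_n)=\frac8{n(n+1)}.
\]
In particular, every regular covering $S$ of the modular orbifold satisfies $\sys(S)\leq(\frac43+o(1))\log\mathrm{area}(S)$.
\end{theoremletra}

The upper bound comes from the following statement about finite groups. Its proof uses the classification of finite simple groups. We denote by $Q^{(t)}$ the $t$-th derived subgroup of $Q$.

\begin{theoremletra}\label{B}
There is a unipotent element $u\neq1$ of $\Gamma_n$ with the following property. For each $\eps>0$ there are $C$ and $t$ such that, in every finite quotient $Q$ of $\Gamma_n$:
\begin{enumerate}
\item if $n\geq3$, the order of $u$ is at most $C|Q|^{\frac2{n(n+1)}+\eps}$;
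\item if $n=2$, then $u^j$ centralizes $Q^{(t)}$ for some $1\leq j\leq C|Q|^{\frac13+\eps}$.
\end{enumerate}
\end{theoremletra}

The two parts are proved in Sections~\ref{high} and~\ref{two}, and Theorem~\ref{A} is deduced in Section~\ref{proofA}. Statement (1) is false for $n=2$: the Fermat curves give quotients of order $6m^2$ in which $u$ has order $2m$.

The last section treats compact orbifolds. There we replace the unipotent element by a chain of totally geodesic subspaces.

\begin{theoremletra}\label{C}
Let $n\geq3$, and let $\Gamma$ be a cocompact lattice in $\mathrm{Isom}(\HS^n)$ containing $n-2$ distinct commuting reflections. Every manifold $M$ which is a finite regular covering of $\Gamma\backslash\HS^n$ satisfies
\[
\sys(M)\leq\frac8{n^2-n+2}\log\vol(M)+O_\Gamma(1).
\]
\end{theoremletra}

This applies to $\Gamma=\mathrm O^+(f,\mathcal O_k)$ for every admissible diagonal form $f$ over a totally real field $k\neq\Q$. Combined with \eqref{cong}, it gives for these groups
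\[
\frac8{n^2+n}\leq c(\Gamma)\leq\frac8{n^2-n+2}.
\]
We also obtain power savings for kissing numbers.

\begin{corletra}\label{D}
The manifolds in Theorem~\ref{C} satisfy
\[
\Kiss(M)\leq C_\Gamma\vol(M)^{1+\frac{4(n-1)}{n^2-n+2}}.
\]
The regular coverings $S$ of the modular orbifold satisfy $\Kiss(S)\leq\mathrm{area}(S)^{5/3+o(1)}$.
\end{corletra}

Thus the question of \cite{DFM} has a negative answer for regular coverings of these compact orbifolds, a class which contains the examples constructed there.

\medskip
\textbf{Comments and an open question.} Our upper bounds use normality in an essential way. They do not settle the question of \cite{DFM}, or the growth of systoles and kissing numbers, for arbitrary manifolds. The preprint \cite{BM26} announces the bound $4/3$ for closed surfaces of large genus. We do not use it, and its main theorem covers neither cusped surfaces nor higher dimensions. For regular graphs the constant $4/3$ is now known not to be optimal (see \cite{Ram} and the references there). It is natural to ask how far Theorem~\ref{A} depends on the base.

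\begin{question}
Is $c(\Gamma)\leq4/3$ for every non-uniform lattice $\Gamma$ in $\PSL(2,\mathbb R)$?
\end{question}

\section{Preliminaries}

We write $X\ll Y$ if $X\leq CY$, with $C$ depending only on the lattice under consideration. The symbol $X^{o(1)}$ stands for a quantity which is at most $C_\eps X^\eps$ for every $\eps>0$. We put $D=n(n+1)/2$.

\subsection{Parabolic elements and the systole}
The next lemma is a soft form of the estimates in \cite{Sch94,AR00} relating systoles to the size of a cusp.

\begin{lemma}\label{par}
Let $u\neq 1$ be a unipotent element of a lattice $\Gamma$, and let $g\in\Gamma$ move the fixed point of $u$. There is a constant $C$ such that, if $\Lambda\lhd\Gamma$ and $u^j$ commutes with $g$ modulo $\Lambda$, then $\Lambda$ contains a loxodromic element of translation length at most $4\log j+C$.
\end{lemma}
\begin{proof}
The parabolics $u$ and $gug^{-1}$ have distinct fixed points. Hence $\gamma_t=u^tgu^{-t}g^{-1}$ is loxodromic for all $t\geq t_0$, for some integer $t_0$. Fix $o\in\HS^n$. Since $d(o,u^to)\leq2\log t+O(1)$, we have $d(o,\gamma_to)\leq4\log t+O(1)$. Take $t=t_0j$.
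\end{proof}

\subsection{Finite simple groups}
Let $T$ be a nonabelian finite simple group. We use the following known facts.

\begin{enumerate}
\item[(S1)] Abelian subgroups of $T$ have order $\ll|T|^{1/3}$. In $\PSL(3,q)$ and $\mathrm{PSU}(3,q)$ they have order $\ll q^2$ \cite{Vdo99}.
\item[(S2)] We have $|\mathrm{Out}(T)|=|T|^{o(1)}$. For alternating groups, and along sequences of groups of Lie type whose rank tends to infinity, element orders are $|T|^{o(1)}$ \cite{GMPS15}. A permutation of $k$ points has order $e^{o(k)}$ (Landau).
\end{enumerate}

Suppose now that $T$ has a fixed Lie type and characteristic $p$. Let $\mathbf G$ be the corresponding adjoint algebraic group, of dimension $d$ and rank $r$, and let $q$ be the usual field parameter, normalized so that $|T|\asymp q^d$ (see \cite{Car85}). We have $d\geq r(r+2)$, and $d\geq5r$ unless the type is $A_1$ or $A_2$. The $p$-part of the exponent of $T$ is bounded if $p$ is bounded, and equals $p$ if $p$ is large.

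\begin{enumerate}
\item[(S3)] An abelian $p'$-subgroup $B$ of $T$ has a subgroup of bounded index which is generated by $r'$ elements and has order $\ll q^{r'}$, for some $r'\leq r$. If $p$ is large and $B$ commutes with an element of order $p$, we can take $r'\leq r-1$.
\item[(S4)] If $p$ is large, the logarithm is an injective map from the unipotent elements of $T$ to a Lie algebra $\mathfrak t$ of order $q^d$. It is equivariant for $\Aut(T)$, and $\log x^{-1}=-\log x$.
\end{enumerate}

For (S3), recall that $B$ normalizes a Frobenius-stable maximal torus $\mathbf S$ \cite[II.5.16]{SS70}. Let $\mathbf C$ be the connected centralizer of $B\cap\mathbf S$. The connected center of $\mathbf C$ is a torus containing a subgroup of bounded index in $B$, and we let $r'$ be its dimension. If $p$ is large, a unipotent element commuting with $B$ lies in $\mathbf C$. If there is a nontrivial one, then $r'<r$.

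The following bound also appears in the work of Bors \cite{Bor15}.

\begin{lemma}\label{ss}
If the solvable radical of a finite group $H$ is trivial, the elements of $H$ have order at most $|H|^{1/3+o(1)}$.
\end{lemma}
\begin{proof}
The group $H$ embeds in the automorphism group of its socle $E=T_1\times\dots\times T_k$. The order of an element modulo $E$ is at most $e^{o(k)}\prod|\mathrm{Out}(T)|$, where $T$ runs over the isomorphism types of the $T_i$. By (S2) this is $|E|^{o(1)}$. The order of an element of $E$ is the least common multiple of the orders of its components. The factors with $|T_i|\leq c$ contribute at most $c!$ in total. By (S1), each of the others contributes at most $|T_i|^{1/3+\eps}$ if $c$ is large.
\end{proof}

\subsection{Two auxiliary lemmas}

\begin{lemma}\label{series}
Let $\Delta$ be a finitely generated group. Every finite quotient $Q$ of $\Delta$ has a series of normal subgroups, of length $o(\log|Q|)$ as $|Q|\to\infty$, in which each factor is abelian or is a nonabelian chief factor.
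\end{lemma}
\begin{proof}
From a term $H$, pass to $H'$ if $H$ is not perfect. Otherwise pass to a subgroup maximal among the proper subgroups of $H$ that are normal in $Q$.

Distinct nonabelian factors have distinct centralizers in $\Delta$, and $\Delta$ has finitely many subgroups of any given index. Hence boundedly many of these factors have order below any given constant, and their total number is $o(\log|Q|)$. Between them lie derived series of solvable groups. A solvable group of order $x$ has derived length at most $\eps\log x+C_\eps$ \cite{Gla89}. Summing these bounds proves the lemma.
\end{proof}

\begin{lemma}\label{lattice}
Let a finite group $S$ act on lattices $L_\alpha$, with the $L_\alpha\otimes\Q$ absolutely irreducible and pairwise non-isomorphic. There is $c>0$ with the following property. If $\phi$ is an equivariant homomorphism from $\bigoplus L_\alpha$ to a finite module, and $m_\alpha$ is the exponent of $\phi(L_\alpha)$, then $\ker\phi\subset\bigoplus m'_\alpha L_\alpha$ for some integers $m_\alpha'\geq m_\alpha/c$.
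\end{lemma}
\begin{proof}
The image of $\Z[S]$ contains $c\prod\mathrm{End}(L_\alpha)$ for some integer $c>0$. If an element of $\ker\phi$ has a coordinate $x$ in $L_\alpha$, then $cxL_\alpha\subset\ker\phi$. So $m_\alpha$ divides $cx$.
\end{proof}

\section{Finite quotients of $\mathrm O^+(n,1;\Z)$}\label{high}

In this section $n\geq3$.

\subsection{Cusp systems}
Let $e_0,\dots,e_n$ be the standard basis, and let $W$ be the group of signed permutations of $e_1,\dots,e_n$. Denote by $\rho_i$ the sign change of $e_i$, by $t_i$ the transposition $(i,i+1)$, and by $W_1$ the stabilizer of $e_1$ in $W$. Let $s$ be the reflection in the vector $e_0+e_1+e_2+e_3$, which has norm $2$, and put $\Delta=\langle W,s\rangle\leq\Gamma_n$. For $4\leq l\leq\min(n,8)$, the elements $s,t_1,\dots,t_{l-1}$ generate the Weyl group $W(E_l)$, where $W(E_4)=S_5$.

For an isotropic vector $f$ and $v\perp f$, the Eichler transformation
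\[
E(f,v)(x)=x+\langle x,f\rangle v-\langle x,v\rangle f-\tfrac12\langle v,v\rangle\langle x,f\rangle f
\]
is unipotent. It is additive in $v$, and depends only on $v$ modulo $f$. For distinct $i,j\geq1$ put
\[
a_{\pm i,j}=E(e_0\pm e_i,2e_j),\qquad u=a_{1,2}.
\]
The product of $s$ with the reflection in $e_2+e_3$ is $E(e_0+e_1,-e_2-e_3)$. Multiplying it by its conjugate under $\rho_3$ shows that $u\in\Delta$. The group $W$ permutes the elements $a_{\pm i,j}^{\pm1}$ transitively by conjugation. If $\{i,j,l\}=\{1,2,3\}$, then $s$ fixes $e_0+e_i$ and sends $e_j$ to $-e_l-(e_0+e_i)$. Hence $sa_{i,j}s=a_{i,l}^{-1}$.

Let $K$ be a group on which $\Delta$ acts. A \emph{cusp system} in $K$ is a family $y_{\pm i,j}\in K$ such that $W$ acts on it by the same formulas as on the $a_{\pm i,j}$, the elements $y_{1,2},\dots,y_{1,n}$ commute, and
\begin{equation}\label{srel}
s(y_{i,j})=y_{i,l}^{-1}\quad\text{whenever }\{i,j,l\}=\{1,2,3\}.
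\end{equation}
All its members have the same order, which we call the \emph{order} of the system. Raising them to a fixed power gives another cusp system.

\subsection{Abelian factors}

\begin{prop}\label{ab}
If a finite $\Delta$-module $K$ contains a cusp system of order $m$, then $m^D\ll|K|$.
\end{prop}
\begin{proof}
We use additive notation. In the free abelian group on the symbols $y_{\pm i,j}$, put $x^\pm_{ij}=y_{i,j}\pm y_{-i,j}$. Let $\chi_i$ be the $i$-th coordinate character of the group of sign changes. Then $x_{ij}^+$ has character $\chi_j$, and $x_{ij}^-$ has character $\chi_i\chi_j$. Consider the following four $W$-lattices.
\[
\begin{array}{c|cccc}
&L_1&L_2&L_3&L_4\\\hline
\text{spanned by}&\sum_{i}x^+_{ij}&x^+_{ij}-x^+_{lj}&x^-_{ij}-x^-_{ji}&x^-_{ij}+x^-_{ji}\\
\text{rank }d_\alpha&n&n(n-2)&\binom n2&\binom n2
\end{array}
\]
Each is induced from an absolutely irreducible representation of the stabilizer of $\chi_j$ or of $\chi_i\chi_j$, and these inducing data are distinct. So Lemma~\ref{lattice} applies. If $m_\alpha$ is the exponent of the image of $L_\alpha$ in $K$, we get
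\begin{equation}\label{prod}
\prod_\alpha m_\alpha^{d_\alpha}\ll|K|.
\end{equation}

Call a set $\Sigma\subset\{1,2,3,4\}$ \emph{fatal} if every cusp system in a $\Q[\Delta]$-module for which the $L_\alpha$ with $\alpha\in\Sigma$ map to zero is itself zero. We exhibit some fatal sets, using that nonzero vectors with distinct characters are independent.

\emph{The sets $\{1,2,3\}$ and $\{1,2,4\}$ are fatal.} Here $y_{i,j}$ has character $\chi_i\chi_j$, and $y_{1,2}=\pm y_{2,1}$. Applying $s$ gives $y_{1,3}=\pm y_{2,3}$, so both vanish.

\emph{The set $\{2,3,4\}$ is fatal.} Here $y_{i,j}$ has character $\chi_j$, and $y_{1,2}=y_{3,2}$. Applying $s$ gives $y_{1,3}=y_{3,1}$, so both vanish.

\emph{If $n\leq4$, the set $\{1,3,4\}$ is fatal.} Here $y_{i,j}$ has character $\chi_j$, and $\sum_iy_{i,j}=0$. For $n=3$ we have $y_{1,2}=-y_{3,2}$ and argue as before. For $n=4$, relation \eqref{srel} gives $sy_{4,2}=y_{1,3}+y_{3,1}$ and $sy_{4,1}=y_{2,3}+y_{3,2}$. Applying the identity $st_3s=t_3st_3$ to $y_{3,1}$, we obtain
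\[
-y_{1,3}-y_{3,1}=y_{2,4}+y_{4,2}.
\]
The four terms have distinct characters, so they vanish.

Let $\Sigma$ be fatal. In the universal $\Z[\Delta]$-module with a cusp system killing the $L_\alpha$, $\alpha\in\Sigma$, the system has finite order. Let $C$ be a common multiple of these orders. Multiplying the given system in $K$ by $\mathrm{lcm}_{\alpha\in\Sigma}m_\alpha$, we see that $m$ divides $C\,\mathrm{lcm}_{\alpha\in\Sigma}m_\alpha$.

Hence, for each prime power $p^e$ dividing $m$, the set of $\alpha$ with $p^e\mid Cm_\alpha$ meets every fatal set. It therefore has at least two elements, or it equals $\{2\}$ and $n\geq5$. The sum of any two of the $d_\alpha$ is at least $D$, and $d_2\geq D$ for $n\geq5$. So $m^D$ divides $\prod(Cm_\alpha)^{d_\alpha}$, and we conclude by \eqref{prod}.
\end{proof}

\subsection{Small permutation representations}

\begin{lemma}\label{perm}
Let $n\geq4$, and let $\Delta$ act on $k<D$ points with nonabelian image. Then $n\leq5$ and $k\geq5$.
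\end{lemma}
\begin{proof}
Suppose that the alternating group $A_n\leq W$ acts trivially. Then all the $t_i$ act alike. So does $s$, since it commutes with $t_1$ and $(st_3)^3=1$. As $\rho_n$ commutes with $t_1$, the image is abelian, contrary to the hypothesis.

Thus $t_1t_2$ acts nontrivially. The least degree of a nontrivial action of $W(E_l)'$ is $5,27,28,120$ for $l=4,6,7,8$ respectively \cite{Atlas}. This gives $k\geq5$, and excludes $6\leq n\leq15$.

Let $n\geq16$. The group $\langle s,t_2,\dots,t_{n-1}\rangle$ is $W(D_{n-1})=O\rtimes S_{n-1}$, where $O$ is the group of even sign changes of coordinates indexed by $2,\dots,n$. The element $st_2\in O$ changes the signs of coordinates $2$ and $3$. It is conjugate to $t_1t_3$ in $W(E_4)$, hence to $t_2t_4$ in $\Delta$.

Characters of $O$ are subsets of $\{2,\dots,n\}$ up to complement. To an $O$-orbit we attach the group of characters trivial on its stabilizer. Such a character is represented by a subset with at most two elements. Otherwise its conjugates would give at least $\binom{n-1}3\geq D$ characters in the permutation module. A group of such subsets has a union of size at most three. If the union had size two or three, the translates of the orbit would cover at least $2\binom{n-1}2\geq D$ points.

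So each point moved by $O$ is labelled, equivariantly, by a single coordinate. Let $b$ be the number of points with a given label. Then $st_2$ moves exactly $2b$ points, while its conjugate $t_2t_4$ moves at least $4b$. Hence $b=0$, and both act trivially. But then $A_n$ acts trivially, a contradiction.
\end{proof}

\subsection{Nonabelian factors}

\begin{prop}\label{nonab}
Let $\Delta$ act on $K=T^k$, with $T$ nonabelian simple, permuting the factors transitively. If $K$ contains a cusp system of order $m$, then $m^D\leq|K|^{1+o(1)}$.
\end{prop}
\begin{proof}
Suppose that $m^D>|K|^{1+\eps}$ along a sequence with $|K|\to\infty$. We pass to subsequences freely. Let $Y=\langle y_{1,2},\dots,y_{1,n}\rangle$, and let $Y_\omega$ be its projection to the factor $\omega$. The group $Y$ is a $W_1$-equivariant quotient of $\Z^{n-1}$, so $|Y|\gg m^{n-1}$ by Lemma~\ref{lattice}. For $n=3$, (S1) gives $m^6\ll|K|$ provided that $k$ is bounded. In fact $k<D$ for every $n$, since $m$ divides $|T|$. So $n\geq4$.

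We may assume that the action on the $k$ factors is fixed. By (S2), we may also assume that $T$ has a fixed Lie type and $q\to\infty$. Put $\mu=\lim\log_qm$. Our assumption is that $D\mu>kd$.

After replacing the system by a bounded power, we can write $m=p^\delta m_0$, with $p\nmid m_0$ and $\delta\in\{0,1\}$, where $\delta=1$ only if $p\to\infty$. Suppose that $m_0$ is bounded. Then $\delta=1$, and by (S4) the logarithms of the $y_{\pm i,j}^{m_0}$ form a cusp system of order $p$ in $\mathfrak t^k$. Proposition~\ref{ab} gives $p^D\ll q^{kd}$, a contradiction. Therefore $m_0\to\infty$.

\smallskip
\emph{Case 1: the action on the factors is abelian.} Its image is generated by $t_2$ and $\rho_n$. So $W_1$ is transitive on the factors, and each $Y_\omega$ has exponent $m$. The group $W_1'$ preserves every factor, and is absolutely irreducible on $\Q^{n-1}$. By Lemma~\ref{lattice}, the $p'$-part of $Y_\omega$ maps onto $(\Z/m')^{n-1}$ with $m'\gg m_0$. Now (S3) gives
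\[
n-1\leq r-\delta,\qquad\mu\leq\delta+\frac{r-\delta}{n-1}.
\]
If $\delta=0$, then $D\mu\leq(n+1)r\leq r(r+2)$. If $\delta=1$, then $r\geq n$ and
\[
D\mu\leq(r-1)\frac{n(n+1)}{n-1}\leq r(r+1).
\]
In both cases $D\mu\leq d$, a contradiction.

\smallskip
In the remaining cases $n\in\{4,5\}$ and $k\geq5$, by Lemma~\ref{perm}.

\smallskip
\emph{Case 2: $T$ is not $\PSL(2,q)$.} In type $A_2$, (S1) gives $(n-1)\mu\leq2k$, so $D\mu\leq8k=kd$. In the other types $kr\geq10$ and $d\geq5r$. Applying (S3) to each factor gives $\mu\leq\delta+(kr-\delta)/(n-1)$, whence
\[
D\mu\leq\tfrac{45}4+\tfrac{15}4kr\leq5kr\leq kd.
\]
Both are contradictions.

\smallskip
\emph{Case 3: $T=\PSL(2,q)$.} Call a $W_1$-orbit of factors \emph{active} if the exponent of $Y_\omega$ on it tends to infinity. This exponent is constant on the orbit, and is at most $q+1$. If $b$ is the number of active orbits, then $\mu\leq b$, and so $Db>3k$.

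For an active $\omega$, the group $Y_\omega$ is cyclic or unipotent. The stabilizer $S$ of $\omega$ in $W_1$ therefore induces on $Y_\omega$ an abelian group, or a section of the metacyclic group $\Gamma\mathrm L(1,q)$. If $S$ is absolutely irreducible on $\Q^{n-1}$, it acts faithfully on $Y_\omega$ by Lemma~\ref{lattice}. Hence for $n=4$ it does not contain $W_1'=A_4$. For $n=5$ it does not contain the group $2^3\rtimes V_4$ generated by even sign changes and double transpositions.

Let $n=4$. Active orbits have size at least $3$, so $3b\leq k<10b/3$ and $5\leq k\leq9$. It follows that $k\in\{6,9\}$ and that all $W_1$-orbits have size $3$. The normal $2$-subgroup $\langle\rho_2,\rho_3,\rho_4\rangle$ of $W_1$ then acts trivially, and so does the conjugate $\rho_1$ of $\rho_2$. Thus $W(E_4)=S_5$ is transitive, and $k=6$. In this action a transposition has no fixed point, whereas $t_2$ has one in each orbit of size $3$. This is a contradiction.

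Let $n=5$, so that $k\leq14$. It suffices to show that each $W$-orbit $X$ contains at most $|X|/5$ active orbits. This is clear unless it contains one of size at most $4$. A subgroup of index at most $4$ in $W_1$ contains $2^3\rtimes V_4$ or is the stabilizer of a coordinate axis. So the corresponding $S$ is the stabilizer of an axis. Let $S^*$ be the stabilizer of the same factor in $W$. If $\rho_1\notin S^*$, then $S^*$ normalizes $\langle\rho_2,\dots,\rho_5\rangle$ and so preserves the axis of $e_1$. This gives $|X|\geq20$, which is impossible. Thus all sign changes act trivially on $X$, and $X$ is $S_5/S_4$ or $S_5/(S_3\times S_2)$. Its $W_1$-orbits have sizes $4,1$ or $4,6$. An orbit of size $1$ is not active, so the claim holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(1)]
We may replace $Q$ by the image of $\Delta$. Take the series of Lemma~\ref{series}. Let $K=H/H^-$ be one of its factors, and let $e$ be the order of $u$ modulo $H$. The images of the $a_{\pm i,j}^e$ form a cusp system in $K$, of some order $m_K$. The order of $u$ in $Q$ is $\prod m_K$. By Propositions~\ref{ab} and~\ref{nonab}, $m_K^D\leq C_\eps|K|^{1+\eps}$. There are $o(\log|Q|)$ factors, so $\prod m_K^D\leq|Q|^{1+\eps+o(1)}$.
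\end{proof}

\section{The two-dimensional case}\label{two}

In this section $\Gamma=\PSL(2,\Z)=\langle\sigma,\tau\mid\sigma^2=\tau^3=1\rangle$, and $u=\sigma\tau$ is the translation $z\mapsto z+1$. The quotient $\Gamma/\langle\!\langle u^6\rangle\!\rangle$ is the Euclidean triangle group $(2,3,6)$, which is metabelian. Also $u^6\in\Gamma''$, because $u^6$ is the boundary loop of the once-punctured torus $\Gamma'\backslash\HS^2$.

The difficulty is now in the solvable part of a quotient, where a factor of order $p$ or $p^2$ may multiply the order of $u$ by $p$. We write $F(\cdot)$ and $\Phi(\cdot)$ for the Fitting and Frattini subgroups, and refer to \cite[Chapter III]{Hup67} for their standard properties.

\subsection{Metacyclic groups}

\begin{lemma}\label{meta}
Let $\Gamma$ act on a finite metacyclic $p$-group $P$. Suppose that $P$ is generated by the orbit of an element $y$ fixed by $u$. Then $\Gamma^{(4)}$ acts trivially on $P$.
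\end{lemma}
\begin{proof}
Write $A=P/P'\cong\Z/p^a\times\Z/p^b$, with $0\leq a\leq b$. Then $P$ has a characteristic series with factors $A/p^aA$, $p^aA$ and $P'$. The last two are cyclic, so $\Gamma'$ acts trivially on them.

If $a>0$, then $y$ and $\sigma y$ form a basis of $A/p^aA=(\Z/p^a)^2$. Otherwise the span of $y$ in $A/pA$ would be a proper subspace invariant under $\langle u,\sigma\rangle=\Gamma$. Hence $\det\sigma=-1$, and $\lambda=\det u$ satisfies $\lambda^3=-1$. In this basis
\[
u=\begin{pmatrix}1&x\\0&\lambda\end{pmatrix},\qquad
u^6=\begin{pmatrix}1&x(1+\lambda^3)(1+\lambda+\lambda^2)\\0&\lambda^6\end{pmatrix}=1.
\]
So $\Gamma''$ acts trivially on all three factors. The stability group of a normal series of length three is nilpotent of class at most two, and the lemma follows.
\end{proof}

\subsection{Irreducible modules}
For an irreducible $\F_p[\Gamma]$-module $K$ of finite order, put $\nu(K)=\min(|K|,p^3)$.

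\begin{lemma}\label{scalar}
Suppose that $\Gamma^{(5)}$ acts nontrivially on $K$. Let $v$ be a power of $u$ which lies in the solvable radical of the image of $\Gamma$ in $\mathrm{GL}(K)$, and let $m$ be its order there. Then $m^2\nu(K)\leq|K|^{1+o(1)}$.
\end{lemma}
\begin{proof}
Choose a system of imprimitivity $K=K_1\oplus\dots\oplus K_k$ with $k$ maximal. Let $\Gamma_0$ be the stabilizer of $K_1$, and let $H$ be the primitive group which it induces on $K_1$. A maximal abelian normal subgroup $Z$ of $H$ spans a field $\F_q$. So $K_1=\F_q^d$ and $H\leq\Gamma\mathrm L(d,q)$.

Let $A$ be the $\F_q$-linear part of the solvable radical of $H$, and put $P=F(A)$. Every abelian characteristic subgroup of $P$ lies in $Z$. Hence $P$ has class at most two and center $Z$. Representatives of $P/Z$ are eigenvectors for conjugation by $P$, with distinct characters, so $|P/Z|\leq d^2$. The group $A/Z$ acts faithfully on $P$ and fixes $Z$ pointwise. Therefore
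\[
|A/Z|\leq|\Aut(P/Z)|\,|\mathrm{Hom}(P/Z,Z)|\leq d^{O(\log d)}.
\]
So $Z$ has index $|K_1|^{o(1)}$ in the solvable radical of $H$. The permutation of the $K_i$ induced by $v$ has order $e^{o(k)}$. It follows that for some $h=|K|^{o(1)}$, the element $v^h$ acts on each $K_i$ as a scalar. In particular $m\leq hq$.

If $dk\geq5$, we are done, since $q^2p^3\leq|K|$. If $d=1$ and $k\leq4$, the image of $\Gamma$ lies in $\Gamma\mathrm L(1,q)\wr S_4$. This group has derived length at most five, contrary to the hypothesis. Two possibilities remain.

Suppose that $k=1$ and $d\leq4$. The group $\Gamma'$ acts $\F_q$-linearly, so $u^6\in\Gamma''$ has determinant one. Hence $m\leq6dh$, which suffices.

Suppose that $k=d=2$. Then $\Gamma_0$ is generated by two elements of order three, and $u$ exchanges $K_1$ and $K_2$. So the order of $v^h$ is that of the scalar $\lambda$ by which it acts on $K_1$. Let $\F_{q_0}$ be the subfield fixed by $\Gamma_0$, so that $q=q_0$ or $q=q_0^3$. The determinant over $\F_{q_0}$ is a character of $\Gamma_0$, hence has order dividing $3$. Thus the norm of $\lambda$ to $\F_{q_0}$ has order dividing $6$. If $q=q_0$, this gives $m\leq6h$. Otherwise it gives $m\ll hq_0^2$, while $|K|=q_0^{12}$.
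\end{proof}

\subsection{Reduction to the Fitting subgroup}

\begin{lemma}\label{fit}
Let $R$ be a finite group, let $\mathrm{Inn}(R)\leq G\leq\Aut(R)$, and put $V=F(R)/\Phi(R)$.
\begin{enumerate}
\item The $G$-composition factors of $V$ centralized by $R$ have total order at most $|R/R'|$.
\item A solvable normal subgroup $B$ of $G$ which centralizes all $G$-composition factors of $V$ is nilpotent.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\bar R=R/\Phi(R)$. By Gasch\"utz's theorem, $V=F(\bar R)$ is a semisimple $R$-module. Its trivial constituents make up $Z(\bar R)$, and $Z(\bar R)\cap\bar R'\leq\Phi(\bar R)=1$. This proves (1).

The normal subgroup $[R,B]$ of $R$ maps into $B$ with central kernel. So it is solvable, and it centralizes $V$ by semisimplicity. Its image in $\bar R$ centralizes its own Fitting subgroup, hence lies in $V$. Thus $B$ acts trivially on $R/F(R)$.

For a prime $p$, let $R_p=R/O_{p'}(F(R))$, and let $\Phi_p$ be the image of $\Phi(R)$ in $R_p$. The group $B$ stabilizes a normal series of $R_p/\Phi_p$ whose factors, except the top one, are $p$-groups. So it induces a $p$-group on $R_p/\Phi_p$. The automorphisms of $R_p$ which are trivial modulo $\Phi_p$ act freely on the lifts of a generating tuple of $R_p/\Phi_p$, so they also form a $p$-group. Hence $B$ induces a $p$-group on $R_p$. Since $R$ embeds in $\prod_pR_p$, the group $B$ is nilpotent.
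\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(2)]
By the pigeonhole principle there is a term $R=Q^{(i)}$, with $5\leq i\leq5+\lceil1/\eps\rceil$, such that $|R/R'|\leq|Q|^\eps$. Let $G=Q/C_Q(R)$. Let $S$ be the solvable radical of $G$, and $F$ its Fitting subgroup. Write $\nu(F)$ for the product of $\nu(K)$ over the factors of a $G$-chief series of $F$. We raise $u$ to a power three times.

\smallskip
\emph{Step 1.} Let $j_1$ be the order of $u$ in $G/S$. By Lemma~\ref{ss},
\begin{equation}\label{j1}
j_1^3\leq|G/S|\,|Q|^{o(1)}.
\end{equation}

\emph{Step 2.} Let $j_2$ be the order of $v=u^{j_1}$ in $S/F$. By Lemma~\ref{fit}(2), it divides the least common multiple of the orders $m_K$ of $v$ on the composition factors $K$ of $F(R)/\Phi(R)$. We have $m_K\leq|K|$. So by Lemma~\ref{fit}(1), the factors centralized by $R$ contribute at most $|Q|^\eps$.

The other factors satisfy the hypothesis of Lemma~\ref{scalar}. They occur in $F(R)/Z(R)$, which is a normal subgroup of $G$ contained in $F$. Take one from each isomorphism class. There are finitely many $\Gamma$-modules of any given order, so the product of the errors $|K|^{o(1)}$ is $|Q|^{o(1)}$. We obtain $j_2^2\leq|Q|^{2\eps+o(1)}|F|/\nu(F)$. Since also $j_2\leq|S/F|$,
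\begin{equation}\label{j2}
j_2^3\leq|Q|^{2\eps+o(1)}\,|S|/\nu(F).
\end{equation}

\emph{Step 3.} Let $z=v^{j_2}\in F$. Fix a prime $p$, let $x$ be the $p$-part of $z$, and let $N_a$ be the normal closure of $x^{p^a}$ in $G$. These are $p$-groups, and $N_{a+1}\leq N_a^p$.

Suppose that $|N_a/N_{a+1}|\leq p^2$. Then $N_a/N_a^p$ is abelian and $N_a$ is generated by two elements. For odd $p$, this says that $N_a$ is powerful. For $p=2$, the group $N_a/N_a^4$ is a quotient of the finite Burnside group $B(2,4)$. So there is an absolute constant $a_0$ such that, if $a\geq a_0$, the $2^a$-th power of every $2$-element of $G$ acts trivially on it. As $N_a$ is generated by such powers, $N_a/N_a^4$ is then abelian, and $N_a$ is again powerful. A powerful $p$-group with two generators is metacyclic \cite{LM87}. Since $u$ commutes with $x$, Lemma~\ref{meta} shows that $G^{(4)}$ centralizes $N_a$.

Let $a(p)$ be the least $a$ with $|N_a/N_{a+1}|\leq p^2$, where we require $a\geq a_0$ if $p=2$. Put $j_3=\prod_pp^{a(p)}$. Apart from the first $a_0$ layers for $p=2$, each earlier layer $N_a/N_{a+1}$ has order at least $p^3$. It therefore contributes at least $p^3$ to $\nu(F)$. Hence
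\begin{equation}\label{j3}
j_3^3\ll\nu(F).
\end{equation}

Put $j=j_1j_2j_3$. Multiplying \eqref{j1}, \eqref{j2} and \eqref{j3} gives $j^3\leq|Q|^{1+2\eps+o(1)}$. In $G$, the element $u^j$ lies in the product of the groups $N_{a(p)}$, so it centralizes $G^{(4)}$. Back in $Q$, this gives $[\langle u^j\rangle,R]\leq C_Q(R)$. By the three subgroups lemma, $u^j$ centralizes $R'$. The theorem follows with $t=6+\lceil1/\eps\rceil$.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{proofA}

\subsection{The upper bound}
Fix $\eps>0$, and take $u$ and $t$ from Theorem~\ref{B}. Choose $g\in\Gamma_n^{(t)}$ which moves the fixed point of $u$. This is possible because a nontrivial normal subgroup of a lattice fixes no point at infinity. Let $\Lambda\lhd\Gamma_n$ be torsion-free of finite index, and put $Q=\Gamma_n/\Lambda$. By Theorem~\ref{B}, $u^j$ commutes with $g$ in $Q$ for some $j\leq C|Q|^{1/D+\eps}$. Lemma~\ref{par} gives
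\[
\sys(\Lambda\backslash\HS^n)\leq\Big(\frac4D+4\eps\Big)\log|Q|+O_\eps(1).
\]
The volume is proportional to $|Q|$, so $c(\Gamma_n)\leq4/D$.

\subsection{The lower bound}
This is the known estimate \eqref{cong}. We include a short proof for the groups $\Gamma_n$. Let $N\equiv\pm3\pmod8$ be a prime. The principal congruence subgroup of level $N$ is normal, torsion-free and of index $\ll N^D$. It suffices to show that each of its loxodromic elements $\gamma$ has length $\ell\geq4\log N-O(1)$. For $n=2$ this follows from $\mathrm{tr}\,\gamma\equiv\pm2\pmod{N^2}$.

For $n\geq3$, the matrix $(\gamma+\gamma^{-1}-2)/N^2=\gamma^{-1}(\gamma-1)^2/N^2$ is integral. Its eigenvalues are $z=(2\cosh\ell-2)/N^2$, counted twice, and numbers in $[-4/N^2,0]$. If $z$ is irrational, its norm is a nonzero integer, so $z\geq N^2/4$ and we are done.

If $z$ is rational, the other eigenvalues are algebraic integers whose conjugates all have modulus less than one, so they vanish. By Zassenhaus's formula, the spinor norm of $\gamma$ is the square class of $\det\frac{1+\gamma}2=(4+zN^2)/4$. It has even valuation at all odd primes, because the lattice is unimodular \cite[92:5]{OM63}. As $2$ is not a square modulo $N$, we get $4+zN^2=b^2$ for an integer $b=2\cosh(\ell/2)>2$. Then $b\equiv\pm2\pmod{N^2}$, so $b\geq N^2-2$. \qed

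\section{The compact case}

\begin{proof}[Proof of Theorem~\ref{C}]
Write $M=\Lambda\backslash\HS^n$ and $L=\sys(M)$. We may assume that $L$ is large. Every nontrivial element of $\Lambda$ moves every point by at least $L$.

Label the reflections $r_3,\dots,r_n$. For $2\leq k\leq n$, let $X_k\cong\HS^k$ be the common fixed set of $r_{k+1},\dots,r_n$, and let $G_k$ be their centralizer in $\Gamma$. Then $G_k$ acts cocompactly on $X_k$, with finite kernel. Let $Q_k$ be its image in $\Gamma/\Lambda$, and fix $o\in X_2$. Distinct elements of $\Gamma$ which move $o$ by less than $L/2$ are distinct modulo $\Lambda$. Counting such elements in $G_2$ gives $|Q_2|\gg e^{L/2}$.

Let $k\geq3$. The number of $G_k$-translates of the hyperplane $X_{k-1}\subset X_k$ at distance less than $L/4$ from $o$ is $\gg e^{(k-1)L/4}$ \cite{EM93}. They correspond to distinct $G_k$-conjugates of $r_k$, each moving $o$ by less than $L/2$. So $r_k$ has $\gg e^{(k-1)L/4}$ conjugates in $Q_k$. Its centralizer in $Q_k$ contains $Q_{k-1}$, and hence
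\[
|Q_k|\gg e^{(k-1)L/4}|Q_{k-1}|.
\]
Multiplying these inequalities, we obtain
\[
\log[\Gamma:\Lambda]\geq\frac L2+\frac L4\sum_{k=3}^n(k-1)-O(1)=\frac{n^2-n+2}8\,L-O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{D}]
The systole of a covering of a fixed orbifold is bounded below. So the first statement follows from Theorem~\ref{C} and \eqref{fbp}. For the second, Fanoni and Parlier \cite{FP15} proved that a surface of genus $g$ with $h$ cusps and systole $\ell$ satisfies
\[
\Kiss(S)\leq20h\cosh(\ell/4)+200\,\frac{e^{\ell/2}}\ell(2g-2+h).
\]
In our situation this is $\ll\mathrm{area}(S)\,e^{\ell/2}$, and Theorem~\ref{A} gives $e^{\ell/2}\leq\mathrm{area}(S)^{2/3+o(1)}$.
\end{proof}

\end{document}
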